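\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}{Question}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\centerline{\Large\bf Packing equal disks and other convex shapes}
\smallskip
\centerline{\Large\bf of nearly maximum size in a simple polygon}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\bigskip\noindent{\footnotesize {\bf Abstract.}
We give an efficient polynomial-time approximation scheme for packing $k$
equal disks of maximum radius in a simple polygon. For every $\eps>0$, it
places all $k$ disks, with radius at least $1-\eps$ times the optimum, in
time $f(\eps)$ times a polynomial in the size of the polygon and in
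$\log k$. The same holds for squares and for every fixed convex shape, with
or without rotations. The best ratios previously known to us were $2/3$ for
axis-parallel squares in rectilinear polygons and $1/2$ for disks. For a
polygon with $h$ holes, the running time grows by a factor
$2^{f(\eps)\sqrt h}$. Some dependence on $h$ is necessary, since the problem
for squares is known to be APX-hard when $h$ is unrestricted.}

\section{Introduction}

How large can $k$ equal disks be if they must fit, without overlapping, in
a given container? This is a classical question of discrete geometry and
global optimization~\cite{Sz}. The version for equal squares is also much
studied~\cite{ErGr}. In location theory, the question arises when $k$
facilities must be kept far from one another and from the boundary of a
region~\cite{BaFe}.

When the container is a polygon given in the input, there are two ways to
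ask for an approximate solution. One can keep the size of the objects and
accept fewer of them. For this version, the shifting method of Hochbaum and
Maass~\cite{HoMa} yields approximation schemes. Alternatively, one can
insist on all $k$ objects and accept a smaller size. Baur and
Fekete~\cite{BaFe} showed that this second version is harder. For
axis-parallel squares in a rectilinear polygon, they gave a
$2/3$-approximation and proved that a ratio above $13/14$ is NP-hard to
achieve.

This hardness result is for polygons with holes. For simple polygons, Baur
and Fekete conjectured that the maximum number of axis-parallel unit
squares can be found in polynomial time. Abrahamsen and Stade~\cite{AbSt}
disproved the conjecture, unless $P=NP$. So the optimal size is NP-hard to
compute in simple polygons too. These results leave open how well it can be
approximated there: the best achievable ratio could be anywhere between
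$2/3$ and $1$.

In this note, we show that every ratio below $1$ is achievable, for squares,
for disks, and for any fixed convex shape. In fact, the conjecture of Baur
and Fekete becomes true once an arbitrarily small shrinking is allowed. In
polynomial time, we pack at least the optimal number of objects, each
shrunk by the factor $1-\eps$. The number of objects may be exponential in
the size of the input.

\section{Preliminaries and main results}

We first fix the notation and recall two facts on treewidth. We then review
earlier work and state our results.

\subsection{Polygons, copies, and packings}

A \emph{polygon with $h$ holes} is a compact connected region
$P\subset\R^2$ bounded by $h+1$ disjoint simple closed polygonal curves.
It is \emph{simple} if $h=0$. We write $n$ for the number of vertices of
$P$, and $B_r$ for the closed disk of radius $r$ centered at the origin.

The shape to be packed is a convex polygon $K$ with
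\[
B_1\subseteq K\subseteq B_R ,
\]
where $R$ is a positive integer. Disks are treated in
Corollary~\ref{cor:shapes}. Let $\Theta$ be either the trivial group or the
group of all rotations about the origin. Our arguments apply to both
choices. A \emph{copy} of $sK$ is a set $t+\theta(sK)$ with $t\in\R^2$ and
$\theta\in\Theta$, and $t$ is its \emph{center}. Since $K$ is convex and
contains $B_1$,
\begin{equation}\label{eq:grow}
\theta(sK)+B_{r}\subseteq \theta\bigl((s+r)K\bigr)
\qquad\text{for all } r,s\ge 0 \text{ and } \theta\in\Theta .
\end{equation}
In particular, a copy of $sK$ contains a copy of $s'K$ whenever $s'\le s$.

A \emph{packing} in a set $X$ is a family of copies that lie in $X$ and have
pairwise disjoint interiors. Let $\nu(X)$ be the largest number of copies of
$K$ in a packing in $X$. Let $\lambda(P,k)$ be the supremum of those $s$ for
which $P$ has a packing of $k$ copies of $sK$.

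All input coordinates are rational, and $N$ denotes the total bit size of
$P$ and $K$. We assume, without loss of generality, that $1/\eps$ is an
integer and $\eps\le 1/2$. The letter $c$ stands for constants that depend
only on $\eps$ and $R$, and its value may change from one occurrence to the
next. Exponents written $O(1)$ are absolute.

A packing may be too large to list, so we output it as a union of
polynomially many \emph{arrays}. An array is a family
\[
\{A+iu+jv:\ A\in\mathcal A,\ 0\le i<f,\ 0\le j<g\},
\]
where $\mathcal A$ is an explicit list of copies, $u$ and $v$ are vectors,
and the integers $f$ and $g$ are written in binary. From this description
one can count the copies and retrieve any one of them in polynomial time.

\subsection{Treewidth}

We use the following two known results. The first is stated
in~\cite{DFHT} for branchwidth, which is within a constant factor of
treewidth.

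\medskip\noindent{\bf Proposition A} \cite{DFHT}.
{\it If each vertex of a planar graph is at distance at most $\rho\ge1$ from
one of $p$ given vertices, then the graph has treewidth $O(\rho\sqrt p)$.}

\medskip\noindent{\bf Proposition B} \cite[Chapter 7]{Cy}.
{\it A maximum independent set of a graph with $M$ vertices and treewidth
$w$ can be found in time $2^{O(w)}M^{O(1)}$.}

\subsection{Related work}

Fowler, Paterson, and Tanimoto~\cite{FPT} proved that packing unit squares
in a polygon with holes is NP-hard. The closest work to ours is that of Baur
and Fekete~\cite{BaFe}, described above. The running time of their
$2/3$-approximation does not depend on the area of the polygon. Benkert et
al.~\cite{Be} obtained the ratio $2/3$ for packing disks in a rectangle that
contains given unit disks as obstacles.

For disks in a general polygon, a standard greedy argument gives the ratio
$1/2$. Among the points at distance at least $r$ from the complement of $P$,
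take a maximal set with pairwise distances at least $r$. This set is at
least as large as any packing of disks of radius $r$, and the disks of
radius $r/2$ centered at its points form a packing. Vigan~\cite{Vi} studied
a related problem for geodesic disks, which are allowed to be clipped by the
boundary. Packing disks of different radii is NP-hard even in a
square~\cite{DFL}.

Several of our ingredients are standard. Cutting the plane into blocks and
averaging over the choice of the cuts comes from~\cite{HoMa}. Solving a
planar problem exactly on a bounded number of layers is due to
Baker~\cite{Bak}. Enlarging the container slightly, so that positions can be
rounded, is the resource augmentation method of geometric bin
packing~\cite{BCKS,Mi}. Here we must combine these tools without losing a
single object, in a container that may be neither convex nor of polynomial
area.

\subsection{The main results}

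\begin{theorem}\label{thm:main}
Given a polygon $P$ with $h$ holes, one can compute a packing in $P$ of at
least $\nu(P)$ copies of $(1-\eps)K$ in time
$2^{c\sqrt{h+1}}\,N^{O(1)}$. For a simple polygon, the time is
$c\,N^{O(1)}$.
\end{theorem}

The theorem follows from three propositions. The first one handles packings
with few copies. Away from the boundary, shrinking the copies makes square
blocks independent of one another. Near the boundary, the problem has small
treewidth.

\begin{proposition}\label{prop:small}
Given a polygon $P$ with $h$ holes and an integer $k\ge1$, one can compute a
packing in $P$ of at least $\min\{k,\nu(P)\}$ copies of $(1-\eps)K$ in time
$2^{c\sqrt{h+1}}(N+k)^{O(1)}$.
\end{proposition}

The second proposition says that, in a convex container, shrinking the
copies increases their number by a constant factor, up to an additive
constant.

\begin{proposition}\label{prop:convex}
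There is a constant $C=C(\eps,R)$ with the following property. Given a
convex polygon $W$, one can compute a packing in $W$ of at least
$(1+\eps/6)\nu(W)-C$ copies of $(1-\eps)K$ in time $c\,N^{O(1)}$.
\end{proposition}

When there are many copies, this surplus pays for cutting $P$ into convex
pieces. The number of holes then plays no role.

\begin{proposition}\label{prop:large}
There is a constant $C'=C'(\eps,R)$ with the following property. Given a
polygon $P$ with $n$ vertices and any number of holes, one can compute in
time $c\,N^{O(1)}$ a packing in $P$ of copies of $(1-\eps)K$ that has at
least $\nu(P)$ members whenever $\nu(P)\ge C'n^3$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Proposition~\ref{prop:small} with $k=\lceil C'n^3\rceil$, run
Proposition~\ref{prop:large}, and return the larger packing. If
$\nu(P)\le k$, the first packing has at least $\nu(P)$ members. Otherwise
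the second one does.
\end{proof}

\begin{corollary}\label{cor:ptas}
Given a polygon $P$ with $h$ holes and an integer $k\ge 1$, one can compute
a packing in $P$ of $k$ copies of $sK$, with
$s\ge(1-\eps)\lambda(P,k)$, in time
$2^{c\sqrt{h+1}}(N+\log k)^{O(1)}$. If $k\ge C'(\eps/2,R)\,n^3$, then time
$c\,(N+\log k)^{O(1)}$ suffices for every $h$.
\end{corollary}

\begin{proof}
Put $\lambda=\lambda(P,k)$ and $\gamma=\eps/2$. Let $D$ be an integer of bit
size $N^{O(1)}$ that exceeds the diameter of $P$, so that $\lambda<D$. Any
triangle of a triangulation of $P$ contains a disk of radius
$r\ge2^{-N^{O(1)}}$. This disk contains $k$ non-overlapping disks of radius
$r/k$, whence $\lambda\ge r/(kR)$.

For $j=0,1,2,\dots$, put $s_j=D(1-\gamma)^j$ and apply
Theorem~\ref{thm:main} to $s_j^{-1}P$, with $\gamma$ in place of $\eps$.
Stop as soon as at least $k$ copies are obtained, and keep the first $k$ of
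them. This happens at the latest for the first $j$ with $s_j<\lambda$. So we
make at most $c\,(N+\log k)^{O(1)}$ calls, and $s_j\ge(1-\gamma)\lambda$
when we stop. After rescaling, we have $k$ copies of $sK$ in $P$ with
\[
s=(1-\gamma)s_j\ge(1-\gamma)^2\lambda\ge(1-\eps)\lambda .
\]
For the last assertion, use Proposition~\ref{prop:large} in place of
Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:shapes}
In a simple polygon, the largest size at which $k$ objects can be packed is
approximable within $1-\eps$ in time $f(\eps)(N+\log k)^{O(1)}$ when the
objects are
\begin{itemize}
\item[(i)] equal disks;
\item[(ii)] equal squares, either axis-parallel or freely rotated;
\item[(iii)] translates of a scaled convex polygon that is part of the
input.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), take a rational polygon $K$ with
$B_1\subseteq K\subseteq B_{1+\eps}$. Passing from disks to copies of $K$
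and back loses only a factor $1+\eps$. For (ii), take $K=[-1,1]^2$.

For (iii), let $T$ be a triangle of largest area spanned by vertices of the
given convex polygon. Apply to this polygon and to $P$ an affine map that
sends $T$ to the triangle $T_0$ with vertices $(6,-3)$, $(-3,6)$, and
$(-3,-3)$. Affine maps preserve packings of translates. The centroid of
$T_0$ is the origin, so the maximality of $T$ shows that the image $K$
satisfies $B_1\subseteq T_0\subseteq K\subseteq-2T_0\subseteq B_{14}$.

In each case $R$ is an absolute constant, and Corollary~\ref{cor:ptas}
applies.
\end{proof}

\section{Proofs}

Subsection~\ref{sec:aux} replaces copies by unions of grid cells. The
remaining three subsections prove
Propositions~\ref{prop:small}--\ref{prop:large}, in this order.

\subsection{Auxiliary results}\label{sec:aux}

Put $\delta=\eps/8\le1/16$. A \emph{cell} is a closed square of the grid
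$\delta\Z^2$. Let $\Gamma$ be the planar graph whose vertices are the cells,
two cells being adjacent when they share a side.

\begin{lemma}\label{lem:connected}
The cells whose interiors meet a connected open set induce a connected
subgraph of $\Gamma$. So do the cells that meet a compact convex set.
\end{lemma}

\begin{proof}
Take two points of the open set that are interior to cells. They can be
joined, within the set, by a polygonal path that avoids the grid points and
crosses the grid lines transversally. This proves the first assertion. For
the second, apply the first to a sufficiently small open neighborhood of the
convex set.
\end{proof}

Rotations with rational entries are dense in the rotation group. Hence we
can fix a finite set $\Theta_0\subseteq\Theta$ of rational matrices,
depending only on $\eps$ and $R$, such that every element of $\Theta$ is
within $\delta/R$ of an element of $\Theta_0$ in the operator norm.

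Let $s\in[1/2,1]$ be rational. For $z\in\delta\Z^2$ and $\theta\in\Theta_0$,
the \emph{$s$-tile} $T(z,\theta)$ is the union of the cells whose interiors
meet the interior of $z+\theta((s-4\delta)K)$. We regard tiles with
different pairs $(z,\theta)$ as different. We have
\begin{equation}\label{eq:tile}
z+\theta\bigl((s-4\delta)K\bigr)\ \subseteq\ T(z,\theta)\ \subseteq\
z+\theta\bigl((s-4\delta)K\bigr)+B_{\sqrt2\,\delta}\ \subseteq\ z+B_R .
\end{equation}
By Lemma~\ref{lem:connected}, the cells of a tile induce a connected
subgraph of $\Gamma$. By \eqref{eq:tile}, there is a constant
$\Delta=\Delta(\eps,R)$ such that every $s$-tile has at most $\Delta$ cells
and every cell belongs to at most $\Delta$ of the $s$-tiles.

For a polygon $P$ and $\theta\in\Theta_0$, let
\[
F_\theta=\bigl\{t\in\R^2:\ t+\theta((s-\delta)K)\subseteq P\bigr\}.
\]
The tile $T(z,\theta)$ is \emph{admissible} if the cell with lower left
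corner $z$ meets $F_\theta$.

\begin{lemma}\label{lem:round}
Every admissible $s$-tile lies in $P$. Every copy of $sK$ in $P$ contains an
admissible $s$-tile that contains the center of the copy.
\end{lemma}

\begin{proof}
Suppose that a point $t$ lies in the cell with lower left corner $z$. Then
$|z-t|\le\sqrt2\,\delta$. Since $2\sqrt2<3$, the inclusions \eqref{eq:tile}
and \eqref{eq:grow} give
\begin{equation}\label{eq:snap}
T(z,\theta)\subseteq t+\theta\bigl((s-4\delta)K\bigr)+B_{2\sqrt2\,\delta}
\subseteq t+\theta\bigl((s-\delta)K\bigr).
\end{equation}
Taking $t\in F_\theta$ proves the first assertion.

Now let $t+\varphi(sK)$ be a copy in $P$, and choose $\theta\in\Theta_0$
within $\delta/R$ of $\varphi$. Then
\[
t+\theta\bigl((s-\delta)K\bigr)\subseteq
t+\varphi\bigl((s-\delta)K\bigr)+B_\delta\subseteq t+\varphi(sK).
\]
Thus $t\in F_\theta$. Let $z$ be the lower left corner of a cell containing
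$t$. The tile $T(z,\theta)$ is admissible, and it lies in the copy by
\eqref{eq:snap}. It contains the disk $z+B_{s-4\delta}$, and this disk
contains $t$ because $s-4\delta\ge1/4>\sqrt2\,\delta$.
\end{proof}

The polygon may contain exponentially many cells. Nevertheless, the
admissible tiles can be listed efficiently.

\begin{lemma}\label{lem:list}
Given an integer $M$, one can list either all admissible $1$-tiles or $M$ of
them in time $c\,(N+M)^{O(1)}$.
\end{lemma}

\begin{proof}
Fix $\theta\in\Theta_0$ and put $Q=\theta((1-\delta)K)$. We have
$t+Q\subseteq P$ if and only if $t\in P$ and the interior of $t+Q$ meets no
edge of $P$. So $F_\theta$ is obtained from $P$ by removing the interiors of
the convex polygons $e+(-Q)$, where $e$ ranges over the edges of $P$.

Consider the arrangement of the lines spanned by the edges of $P$ and of
these polygons. The set $F_\theta$ is a union of closed faces of this
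arrangement, of dimension $0$, $1$, or $2$. These faces are compact and
convex, and they can be computed in polynomial time. By
Lemma~\ref{lem:connected}, the cells meeting a face can be listed by a
search in $\Gamma$ that starts at a cell containing a vertex of the face.
The search takes polynomial time per cell. We do this for every face and
every $\theta$, and stop if $M$ different tiles have been found.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}

We have to pack at least $\min\{k,\nu(P)\}$ copies of $(1-\eps)K$ in $P$.

Apply Lemma~\ref{lem:list} with $M=\Delta^2k$. A $1$-tile shares a cell with
at most $\Delta^2$ of the $1$-tiles, itself included. So if $M$ tiles are
found, a greedy choice gives $k$ of them with disjoint interiors. Each lies
in $P$ and contains a copy of $(1-4\delta)K$, and we are done. From now on
we assume that we have the list of all admissible $1$-tiles and that it has
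fewer than $M$ members.

Put $L=8R/\eps$. A \emph{block} is a closed square of the grid $L\Z^2$. For
a block $S$, let $S^+$ and $S^-$ be the concentric axis-parallel squares
with sides $L+2R$ and $L-2R$. All these squares are unions of cells. The
number $\mu=\nu(S^+)$ is the same for all blocks.

\begin{claim}\label{cl:pattern}
A packing in $S^-$ of at least $\mu$ copies of $(1-\eps)K$ can be computed
in time $c\,N^{O(1)}$.
\end{claim}

\begin{proof}
Put $\sigma=1-\eps/2$. A homothety of ratio
\[
\frac{L-2R}{L+2R}\ge1-\frac{4R}{L}=\sigma
\]
maps $S^+$ onto $S^-$. Hence $S^-$ has a packing of $\mu$ copies of
$\sigma K$. By Lemma~\ref{lem:round}, applied to the polygon $S^-$, each of
these copies contains a $\sigma$-tile. At most $c$ of the $\sigma$-tiles lie
in $S^-$, so exhaustive search finds a largest family of them with disjoint
interiors. This family has at least $\mu$ members, and each member contains
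a copy of $(\sigma-4\delta)K=(1-\eps)K$.
\end{proof}

Call a block \emph{inner} if it lies in $P$, and let $b$ be the number of
inner blocks. An inner block contains a copy of $K$, and therefore an
admissible $1$-tile. So $b<M$, and all inner blocks can be found from our
list.

Call an admissible $1$-tile \emph{peripheral} if it meets a block that is
not inner and its interior is disjoint from $S^-$ for every inner block $S$.
Let $H$ be the graph whose vertices are the peripheral tiles, two tiles
being adjacent when they share a cell.

\begin{claim}\label{cl:count}
The graph $H$ has an independent set of size at least $\nu(P)-b\mu$.
\end{claim}

\begin{proof}
Take a packing of $\nu(P)$ copies of $K$ in $P$, and assign each copy to one
block containing its center. The copies assigned to a block $S$ lie in
$S^+$. So at most $b\mu$ copies are assigned to inner blocks.

Let $A$ be any other copy and let $t$ be its center. For every inner block
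$S$, the point $t$ is outside the interior of $S$, so its distance from
$S^-$ is at least $R$. Hence the interior of $A$ is disjoint from $S^-$. By
Lemma~\ref{lem:round}, $A$ contains an admissible $1$-tile that contains
$t$. This tile meets the block to which $A$ is assigned, so it is
peripheral. Tiles obtained from different copies have disjoint interiors.
\end{proof}

\begin{claim}\label{cl:width}
The treewidth of $H$ is at most $c\sqrt{h+1}$.
\end{claim}

\begin{proof}
Call a cell \emph{bad} if it does not lie in $P$. Since $P$ is closed, a
cell is bad exactly when its interior meets $\R^2\setminus P$. This open set
has $h+1$ components. By Lemma~\ref{lem:connected}, the bad cells therefore
induce a subgraph of $\Gamma$ with at most $h+1$ components. Contract each
of these components to one vertex, which we call a \emph{root}. The result
is a finite planar graph.

Put $\rho=2(L+2R)/\delta$, and let $\Gamma'$ be the subgraph of this planar
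graph induced by the vertices at distance at most $\rho$ from a root. Every
vertex of $\Gamma'$ is at distance at most $\rho$ from a root within
$\Gamma'$ itself. By Proposition~A, $\Gamma'$ has a tree decomposition with
bags of size $O(\rho\sqrt{h+1})$.

A peripheral tile has diameter at most $2R$ and meets a block that contains
a bad cell. The center of any cell of the tile differs from the center of
this bad cell by at most $L+2R$ in each coordinate. So the two cells are at
distance at most $\rho$ in $\Gamma$. The cells of the tile are not bad, and
hence they all are vertices of $\Gamma'$. They induce a connected subgraph
there.

In each bag, delete the roots and replace every cell by the peripheral tiles
containing it. The bags containing a given tile form a subtree, because the
tile is connected in $\Gamma'$. Two adjacent tiles share a cell, and so they
share a bag. We obtain a tree decomposition of $H$ with bags of size
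$O(\Delta\rho\sqrt{h+1})$.
\end{proof}

By Claim~\ref{cl:width} and Proposition~B, we can find a maximum independent
set of $H$ in time $2^{c\sqrt{h+1}}M^{O(1)}$. The graph $\Gamma'$ is used
only in the analysis and need not be constructed. Put one copy of
$(1-\eps)K$ in each selected tile, and put a translate of the packing of
Claim~\ref{cl:pattern} in $S^-$ for each inner block $S$. By the definition
of peripheral tiles, all these copies together form a packing in $P$. By
Claim~\ref{cl:count}, it has at least $(\nu(P)-b\mu)+b\mu=\nu(P)$ members.
This proves Proposition~\ref{prop:small}.\qed

\subsection{Proof of Proposition~\ref{prop:convex}}

Put
\[
\eta=\eps/6,\qquad m=4/\eta,\qquad L=2R/\eta .
\]
The numbers $m$ and $L$ are integers. We will pack at least
$(1+\eta)\nu(W)$ copies in $(1+\eta)^5W$, unless $W$ is small, and then
scale the packing down.

Let $p,q$ be two vertices of $W$ at maximum distance, and move the origin to
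the midpoint of $pq$. Let $e_1$ be a rational multiple of $q-p$ with
$1\le|e_1|\le2$, and let $e_2$ be $e_1$ rotated by a right angle. In this
subsection, coordinates and side lengths of rectangles refer to the basis
$e_1,e_2$. The shape $K$ is not changed. A copy of $K$ extends at most $R$
from its center in each coordinate.

For some $a>0$, the segment $pq$ is $[-a/2,a/2]\times\{0\}$. Since $pq$ is a
diameter, $W$ lies in the strip $[-a/2,a/2]\times\R$. Put $\alpha=a/m$.

If $\alpha<L/\eta$, then $W$ has diameter less than $2mL/\eta$. Every copy
of $K$ has area at least $\pi$, so $\nu(W)\le(2mL/\eta)^2$. In this case the
empty packing suffices, with $C=2(2mL/\eta)^2$. From now on we assume that
$\alpha\ge L/\eta$. In particular, $\alpha\ge R$.

Divide $[-a/2,a/2]$ into intervals $I_1,\dots,I_m$ of length $\alpha$. Let
$J_i$ be the set of second coordinates of those points of $W$ whose first
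coordinate lies in $I_i+[-\alpha,\alpha]$. By convexity, $J_i$ is an
interval. Denote its length by $b_i$, and put $Q_i=I_i\times J_i$. The
rectangles $Q_i$ have disjoint interiors.

\begin{claim}\label{cl:rect}
Each $Q_i$ lies in $(1+\eta)W$.
\end{claim}

\begin{proof}
Let $(x,y)\in Q_i$. There is a point $(x',y)\in W$ with
$|x-x'|\le2\alpha=\eta a/2$. Then $(x-x',0)\in\eta W$, and so
$(x,y)\in W+\eta W=(1+\eta)W$.
\end{proof}

For each $i$, we define a small rectangle $S_i$ of width $L+2R$ and an
integer $f_i$.
\begin{itemize}
\item If $b_i\le L/\eta$, then $S_i$ has height $b_i$, and $f_i=1$.
\item If $b_i>L/\eta$, then $S_i$ has height $L+2R$, and
$f_i=\lceil b_i/L\rceil$.
\end{itemize}
Also put $g=\lceil\alpha/L\rceil$ and $g'=\lceil(1+\eta)g\rceil$.

\begin{claim}\label{cl:upper}
$\nu(W)\le g\sum_{i=1}^m f_i\,\nu(S_i)$.
\end{claim}

\begin{proof}
Divide $Q_i$ into $g$ equal columns and $f_i$ equal rows. The resulting
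rectangles, over all $i$, cover $W$. Given a packing in $W$, assign each
copy to one of these rectangles that contains its center.

Consider the copies assigned to one rectangle of $Q_i$. Their first
coordinates lie in a common interval of length $L+2R$. If $b_i>L/\eta$, the
same holds for their second coordinates. If $b_i\le L/\eta$, their second
coordinates lie in $J_i$, because the copies lie in $W$ and $R\le\alpha$. In
both cases these copies lie in a translate of $S_i$, so there are at most
$\nu(S_i)$ of them.
\end{proof}

\begin{claim}\label{cl:fit}
An arrangement of translates of $S_i$ in $g'$ columns and $f_i$ rows fits in
$(1+\eta)^4Q_i$.
\end{claim}

\begin{proof}
We have $L+2R=(1+\eta)L$. Since $\alpha/L\ge1/\eta$, we also have
$g\le(1+\eta)\alpha/L$ and $g'\le(1+2\eta)g\le(1+\eta)^2g$. So the
arrangement has width at most $(1+\eta)^4\alpha$. Its height is $b_i$ if
$b_i\le L/\eta$. Otherwise $f_i\le(1+\eta)b_i/L$, and its height is at most
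$(1+\eta)^2b_i$.
\end{proof}

The rectangle $S_i$ is a simple polygon of area at most $c$, so
$\nu(S_i)\le c$. Proposition~\ref{prop:small}, with $\eta$ in place of
$\eps$, gives a packing in $S_i$ of at least $\nu(S_i)$ copies of
$(1-\eta)K$ in time $c\,N^{O(1)}$. Repeat this packing in every member of
the arrangement of Claim~\ref{cl:fit}. This produces one array for each $i$.

The rectangles $(1+\eta)^4Q_i$ have disjoint interiors and, by
Claim~\ref{cl:rect}, they lie in $(1+\eta)^5W$. So the $m$ arrays form a
packing in $(1+\eta)^5W$. By Claim~\ref{cl:upper}, the number of its members
is at least
\[
g'\sum_{i=1}^m f_i\,\nu(S_i)\ge(1+\eta)\,\nu(W).
\]
Scale this packing by $(1+\eta)^{-5}$. We get a packing in $W$ of copies of
$sK$, where
\[
s=(1-\eta)(1+\eta)^{-5}\ge(1-\eta)^6\ge1-\eps .
\]
Shrinking each copy to a copy of $(1-\eps)K$ completes the proof of
Proposition~\ref{prop:convex}.\qed

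\subsection{Proof of Proposition~\ref{prop:large}}

Put $\eta=\eps/6$, and now let $m=8n/\eta$. For $j=0,\dots,m-1$, let
$\mathcal L_j$ be the set of lines of slope $j/m$ that pass through vertices
of $P$. No vertex of $P$ lies strictly between two consecutive lines of
$\mathcal L_j$. So these lines cut $P$ into trapezoids and triangles. They
form a family $\mathcal W_j$ of at most $n^2$ convex polygons with disjoint
interiors.

For each $j$, the algorithm applies Proposition~\ref{prop:convex} to every
member of $\mathcal W_j$ and takes the union of the resulting packings. It
returns the largest of these $m$ unions. The running time is $c\,N^{O(1)}$.

\begin{claim}\label{cl:cut}
There is an index $j$ such that
\[
\sum_{W\in\mathcal W_j}\nu(W)\ge
\Bigl(1-\frac{\eta}{4}\Bigr)\nu(P)-n\,(8Rm+1)^2 .
\]
\end{claim}

\begin{proof}
Fix a packing of $\nu(P)$ copies of $K$ in $P$, and put $r=8Rm$. Call a copy
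\emph{near} if its center is within distance $r$ of a vertex of $P$, and
\emph{far} otherwise. The unit disks around the centers have disjoint
interiors. Comparing areas shows that there are at most $n(r+1)^2$ near
copies.

Let $A$ be a far copy and let $v$ be a vertex of $P$. The directions of the
lines through $v$ that meet $A$ lie in an angular interval of length at most
\[
2\arcsin(R/r)\le4R/r=1/(2m).
\]
The derivative of $\arctan$ is at least $1/2$ on $[0,1]$, so the directions
of any two of our $m$ slopes differ by at least $1/(2m)$. Hence at most two
of these slopes give a line through $v$ that meets $A$. It follows that $A$
meets a line of $\mathcal L_j$ for at most $2n=\eta m/4$ values of $j$.

By averaging, there is an index $j$ for which at most $\eta\,\nu(P)/4$ far
copies meet a line of $\mathcal L_j$. Every other far copy lies in a single
member of $\mathcal W_j$.
\end{proof}

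Let $C$ be the constant of Proposition~\ref{prop:convex}. Since
$m=8n/\eta$, we can choose $C'=C'(\eps,R)$ so large that
$\nu(P)\ge C'n^3$ implies both
\[
n(8Rm+1)^2\le\frac{\eta}{4}\,\nu(P)
\qquad\text{and}\qquad
Cn^2\le\frac{\eta}{4}\,\nu(P).
\]
Suppose that $\nu(P)\ge C'n^3$, and let $j$ be given by
Claim~\ref{cl:cut}. The packing obtained from $\mathcal W_j$ has at least
\[
(1+\eta)\Bigl(1-\frac{\eta}{2}\Bigr)\nu(P)-Cn^2
\ \ge\ \Bigl(1+\frac{\eta}{4}\Bigr)\nu(P)-Cn^2\ \ge\ \nu(P)
\]
members. This proves Proposition~\ref{prop:large}.\qed

\section{Open questions}

We end with three questions that our results do not answer.

\begin{question}
What is the best polynomial-time approximation ratio for packing $k$ equal
disks in a polygon with arbitrarily many holes? By
Corollary~\ref{cor:ptas}, an approximation scheme exists if
$h=O(\log^2 n)$, and also if $k/n^3$ is large enough in terms of $\eps$.
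\end{question}

\begin{question}
When rotations are allowed, our running time depends exponentially on a
power of $R$. Is there an approximation scheme for simple polygons whose
running time is polynomial even when the convex shape $K$ is arbitrarily
thin?
\end{question}

\begin{question}
Suppose that disks of arbitrary, unequal radii can be packed in a simple
polygon. Can one find, in polynomial time, a packing of all of them after
each is shrunk by the factor $1-\eps$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AbSt}
M.~Abrahamsen and J.~Stade.
\newblock Hardness of packing, covering and partitioning simple polygons
with unit squares.
\newblock In {\em Proc. 65th IEEE Symposium on Foundations of Computer
Science (FOCS)}, 2024.

\bibitem{Bak}
B.~S. Baker.
\newblock Approximation algorithms for NP-complete problems on planar
graphs.
\newblock {\em J. ACM}, 41:153--180, 1994.

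\bibitem{BCKS}
N.~Bansal, J.~R. Correa, C.~Kenyon, and M.~Sviridenko.
\newblock Bin packing in multiple dimensions: inapproximability results and
approximation schemes.
\newblock {\em Math. Oper. Res.}, 31:31--49, 2006.

\bibitem{BaFe}
C.~Baur and S.~P. Fekete.
\newblock Approximation of geometric dispersion problems.
\newblock {\em Algorithmica}, 30:451--470, 2001.

\bibitem{Be}
M.~Benkert, J.~Gudmundsson, C.~Knauer, R.~van Oostrum, and A.~Wolff.
\newblock A polynomial-time approximation algorithm for a geometric
dispersion problem.
\newblock {\em Internat. J. Comput. Geom. Appl.}, 19:267--288, 2009.

\bibitem{Cy}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx,
M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\newblock {\em Parameterized Algorithms}.
\newblock Springer, 2015.

\bibitem{DFL}
E.~D. Demaine, S.~P. Fekete, and R.~J. Lang.
\newblock Circle packing for origami design is hard.
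\newblock arXiv:1008.1224, 2010.

\bibitem{DFHT}
E.~D. Demaine, F.~V. Fomin, M.~Hajiaghayi, and D.~M. Thilikos.
\newblock Fixed-parameter algorithms for $(k,r)$-center in planar graphs and
map graphs.
\newblock {\em ACM Trans. Algorithms}, 1:33--47, 2005.

\bibitem{ErGr}
P.~Erd\H{o}s and R.~L. Graham.
\newblock On packing squares with equal squares.
\newblock {\em J. Combin. Theory Ser. A}, 19:119--123, 1975.

\bibitem{FPT}
R.~J. Fowler, M.~S. Paterson, and S.~L. Tanimoto.
\newblock Optimal packing and covering in the plane are NP-complete.
\newblock {\em Inform. Process. Lett.}, 12:133--137, 1981.

\bibitem{HoMa}
D.~S. Hochbaum and W.~Maass.
\newblock Approximation schemes for covering and packing problems in image
processing and VLSI.
\newblock {\em J. ACM}, 32:130--136, 1985.

\bibitem{Mi}
F.~K. Miyazawa, L.~L.~C. Pedrosa, R.~C.~S. Schouery, M.~Sviridenko, and
Y.~Wakabayashi.
\newblock Polynomial-time approximation schemes for circle and other packing
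problems.
\newblock {\em Algorithmica}, 76:536--568, 2016.

\bibitem{Sz}
P.~G. Szab\'o, M.~Cs. Mark\'ot, T.~Csendes, E.~Specht, L.~G. Casado, and
I.~Garc\'ia.
\newblock {\em New Approaches to Circle Packing in a Square}.
\newblock Springer, 2007.

\bibitem{Vi}
I.~Vigan.
\newblock Packing and covering a polygon with geodesic disks.
\newblock arXiv:1311.6033, 2013.

\end{thebibliography}

\end{document}
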